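\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathcal R}
\newcommand{\LF}{\mathcal{LF}}
\newcommand{\AGM}{\operatorname{AGM}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The optimal bound for the roof of a random heap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho_m$ be the limiting density of removable pieces in a signed random heap on $m$ cyclically arranged columns, that is, in simple random walk on the periodic locally free group. Hough proved that $\rho_m\le 0.32893$ for $m\ge4$. We show that $\rho_m$ is strictly decreasing in $m$, so that the optimal bound is $\rho_4=1-\sqrt{2/(1+x)}=0.32215\ldots$, where $x$ solves $\AGM(1,x)=2$. The limit as $m\to\infty$, once conjectured to be $\frac13$, exists and lies between $0.3211$ and $0.3214$. We also prove that for every $m\ge4$ the density is strictly decreasing in the annihilation probability, which solves a problem of Hough.
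\end{abstract}
\maketitle

\section{Introduction}

The periodic locally free group $\LF_m$ has generators $g_i$, $i\in\Z_m$, and relations $g_ig_j=g_jg_i$ whenever $i-j\ne\pm1$. Simple random walk $W_n$ on this group can be pictured as a growing heap \cite{VNB,Hough}. At each step a piece with a random sign falls in a uniformly chosen column, and stops just above all the pieces in that column and its two neighbors. The \emph{roof} $T(W_n)$ consists of the pieces that have nothing higher in their own column or a neighboring one. A piece that lands directly on a roof piece of the opposite sign annihilates with it. The number of pieces is the word length of $W_n$, so the drift of the walk is $1-\rho_m$, where
\[
\rho_m=\lim_{n\to\infty}\frac1m\,\E(\#T(W_n)).
\]

The signs serve only to make annihilation occur with probability $\frac12$. Following \cite{Hough}, we may discard them and let a piece that lands directly on a roof piece annihilate with it with any fixed probability $p\in[0,1]$. We write $\rho_m(p)$ for the corresponding limit, whose existence is shown below. Thus $\rho_m=\rho_m(\frac12)$. The case $p=0$ is the walk on the locally free semigroup, and $p=1$ is the walk on the quotient of $\LF_m$ by the relations $g_i^2=e$.

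Vershik, Nechaev and Bikbov \cite{VNB} found the density $\frac13$ for the semigroup, and conjectured the same value for the group as $m\to\infty$. Hough \cite{Hough} refuted this by proving that $\rho_m\le0.32893$ for all $m\ge4$, which to our knowledge has remained the best bound. He left two problems: to find the exact value of $\rho_m$ for some $m\ge4$, and to prove that $\rho_m(p)$ is monotone in $p$. Our main result gives the best possible constant in his theorem. Here $\AGM$ is the arithmetic-geometric mean.

\begin{theorem}\label{main}
Let $x=3.35278\ldots$ be the solution of $\AGM(1,x)=2$. For every $m\ge4$,
\[
\rho_m\le 1-\sqrt{\frac{2}{1+x}}=0.32215\ldots,
\]
with equality if and only if $m=4$. Moreover $\rho_4>\rho_5>\rho_6>\cdots$, and the limit $\rho_\infty$ of this sequence satisfies
\[
0.3211<\rho_\infty<\rho_5<0.3214,\qquad \rho_m-\rho_\infty=m^{-2m}e^{O(m)}.
\]
\end{theorem}

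So the drift tends to a number between $0.6786$ and $0.6789$. The same limit arises without periodic boundary conditions, which is the setting of \cite{VNB}; see Corollary \ref{free}. We also solve the second problem in full.

\begin{theorem}\label{mono}
For every $m\ge4$, the function $p\mapsto\rho_m(p)$ is strictly decreasing on $[0,1]$.
\end{theorem}

The proofs build on several known ideas. Hough observed that the fate of a piece depends only on the pieces blocking it, and he estimated the probability $\wp$ that a roof piece is ever annihilated \cite[Lemmas 3.2 and 3.4]{Hough}. We show that $\wp$ determines the density exactly. The blocking pieces form a pyramid in the sense of Viennot \cite{Viennot}, and we study the resulting reversible chain through the Dirichlet principle. The weighted inequality of Lemma \ref{hardy} is a variant of Gabber's lemma, which was used to bound spectral radii in \cite{BCCH} and, together with cone types, by Nagnibeda \cite{Nagnibeda}. Since $\LF_4=\Z^2*\Z^2$, the evaluation of $\rho_4$ is an instance of the standard method for free products; see \cite[Section 9]{Woess}, and \cite{Gilch,MM} for drift formulas. The new point in the optimal bound is the comparison between different values of $m$. Effective drift bounds for other graph products, such as those with a sparse commutation graph, are given by Chawla \cite{Chawla}.

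In Section 2 we express the density through a single return probability, and in Section 3 we develop the estimates for that probability. Theorem \ref{main} is proved in Section 4 and Theorem \ref{mono} in Section 5. The last section lists what remains open. All numerical steps can be checked by hand.

\section{The Pyramid above a Piece}

We allow $4\le m\le\infty$, with $\Z_\infty=\Z$, and write $\bar1$ for the column $-1$.

\begin{definition}
A \emph{heap} is a finite word in the alphabet $\Z_m$, taken up to interchanges of consecutive letters $i,j$ with $i-j\notin\{0,\pm1\}$. Its letters are the \emph{pieces}. A piece $z$ lies \emph{above} $y$ if some subsequence of the word leads from $y$ to $z$ with successive letters differing by $0$ or $\pm1$. The \emph{roof} is the set of pieces with nothing above them. A \emph{pyramid} is a heap with a piece in column $0$, its \emph{base}, such that all other pieces lie above the base. The pyramid with one piece is denoted by $o$.
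\end{definition}

Let $U$ be a pyramid with $|U|$ pieces, $t(U)$ of which are in the roof. The occupied columns form an arc, and their number $w(U)$ is the \emph{width} of $U$. A column is \emph{active} if it is occupied or adjacent to an occupied column. There are
\[
N(U)=\min\{w(U)+2,m\}
\]
active columns. The right neighbor of a roof column is active and is not a roof column, so $t(U)\le N(U)/2$.

If $i$ is active, we call $V=Ui$ a \emph{child} of $U$, call $U$ a \emph{parent} of $V$, and write $U\to V$. A pyramid $V\ne o$ has exactly $t(V)$ parents. If $i$ is a roof column of $U$, we say that the new piece is \emph{stacked} and put $r(U,V)=1-p$. Otherwise we put $r(U,V)=1$. The \emph{pyramid chain} moves from $U$ to each child $V$ with probability $r(U,V)/N(U)$, and to each parent with probability $p/N(U)$. From $o$ it dies with probability $p/3$.

\begin{lemma}\label{auto}
Let $y$ be a newly added piece of the random heap, in column $0$. The pyramid formed by $y$ and the pieces above it evolves as the pyramid chain started from $o$, independently of the past, except that it stands still when an inactive column is chosen. The chain dies when $y$ is annihilated.
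\end{lemma}

\begin{proof}
Call this pyramid $U$. A drop in an inactive column neither removes a piece of $U$ nor adds a piece above one. Let $i$ be active. A new piece in column $i$ lies above a piece of $U$, so it joins $U$. For the same reason, a roof piece of the whole heap in column $i$ belongs to $U$. Conversely, every roof piece of $U$ is in the roof of the whole heap. So the drop acts on $U$ as described.
\end{proof}

Let $\wp$ be the probability that the chain started from $o$ dies. For $U\neq o$, let $h(U)$ be the probability that the chain started from $U$ reaches $o$, and put
\[
\eta=\eta_m(p)=h(01)=h(0\bar1).
\]
We shall see in Lemma \ref{tools}, which does not use the next proposition, that $\eta\le\frac12$. Define
\begin{equation}\label{Lambda}
\Lambda(p,D)=\frac{(D-1)(D-2p)}{D-p},\qquad D>\max\{1,2p\}.
\end{equation}
For fixed $p$ this is a strictly increasing function of $D$, with range $(0,\infty)$.

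\begin{proposition}\label{reduce}
For finite $m$ the limit $\rho_m(p)$ exists, and
\begin{equation}\label{key}
\Lambda\bigl(p,1/\rho_m(p)\bigr)=2\bigl(1-\eta_m(p)\bigr).
\end{equation}
If $p>0$, then $p\rho_m(p)=\wp/(1+\wp)$.
\end{proposition}

\begin{proof}
For $p=0$ we have $\eta=0$. The indicator that a given column has a roof piece is then a two-state chain, which gives $\rho_m(0)=\frac13$ (this is Pete's argument in \cite{Hough}). So let $p>0$.

In the pyramid $00$, every piece later added above the base is also above the upper piece, as long as the latter is present. Hence $h(00)=\wp$ by Lemma \ref{auto}. Conditioning on the first step from $o$ gives
\begin{equation}\label{first}
3\wp=p+(1-p)\wp^2+2\eta\wp .
\end{equation}
Since $\eta<1$, this shows that $\wp<1$.

Let $a_n=p\,\E(\#T(W_n))/m$, which is $p$ times the probability that column $0$ has a roof piece at time $n$. A piece is added to column $0$ at step $j$ with probability $(1-a_{j-1})/m$. Let $u_k$ be the probability that a newly added piece is in the roof $k$ steps later, and let $v_k=pu_k/m$. Then $v_k$ is the probability that it is annihilated at the following step, so $\sum_kv_k=\wp$. Summing over the arrival time of the roof piece,
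\[
a_n=\sum_{j=1}^n(1-a_{j-1})v_{n-j}.
\]
The number $a=\wp/(1+\wp)$ satisfies $a=(1-a)\wp$. Therefore $\limsup|a_n-a|\le\wp\limsup|a_n-a|$, and so $a_n\to a$.

With $D=1/\rho_m(p)$ we now have $\wp=p/(D-p)$, and $D>2p$. Equation \eqref{first} can be written as $2(1-\eta)\wp=(1-\wp)(p-(1-p)\wp)$. Substituting for $\wp$ gives \eqref{key}, and also $D>1$.
\end{proof}

We define $\rho_\infty(p)$ by \eqref{key}; the same algebra shows that $p\rho_\infty(p)=\wp/(1+\wp)$. For fixed $p$, the density is a strictly increasing function of $\eta$. For $p=\frac12$, solving \eqref{key} gives
\begin{equation}\label{half}
\rho_m=1-\sqrt{\frac{1-\eta_m}{2-\eta_m}} .
\end{equation}

\section{Bounding the Return Probability}

In this section $0<p<1$ unless stated otherwise. Let $\U$ be the set of pyramids that can be written as words beginning with $01$ or $0\bar1$. The chain can leave $\U$ only by moving to $o$, and $N\ge4$ on $\U$. Let $\U_k=\{U\in\U:|U|\le k\}$. For $U\in\U_k$, let $h_k(U)$ be the probability of reaching $o$ before having $k+1$ pieces. Put $h_k(o)=1$ and $h_k=0$ on $\U\setminus\U_k$. Then
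\begin{equation}\label{harm}
N(U)h_k(U)=p\sum_{U'\to U}h_k(U')+\sum_{U\to V}r(U,V)h_k(V),\qquad U\in\U_k .
\end{equation}
The numbers $\eta^{(k)}=h_k(01)$ increase to $\eta$. Each is an absorption probability of a finite chain in which absorption is certain, so it is a smooth function of $p$ on all of $[0,1]$.

Next we symmetrize \eqref{harm}. Whether a piece is stacked depends only on the pieces below it, so the number $\sigma(U)$ of stacked pieces is well defined. Put
\[
\pi(U)=p^{2-|U|}(1-p)^{\sigma(U)},\qquad c(U,V)=\sqrt{p\,r(U,V)},\qquad \phi=\sqrt\pi\,h_k\quad\text{on }\U.
\]
For finitely supported $\psi:\U\to\mathbb R$, let
\[
Q(\psi)=\sum_UN(U)\psi(U)^2-2\sum_{U\to V}c(U,V)\psi(U)\psi(V),
\]
with both sums taken within $\U$. Let $L$ be the symmetric matrix of $Q$ on $\U_k$, and let $\mathbf 1$ be the indicator of $\{01,0\bar1\}$. Since $\pi(V)=\pi(U)r(U,V)/p$ when $U\to V$, equation \eqref{harm} becomes
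\begin{equation}\label{sym}
L\phi=p\mathbf 1 .
\end{equation}
Define $J(\psi)=2p\langle\mathbf 1,\psi\rangle-Q(\psi)$. By \eqref{sym}, $Q(\phi)=2p\eta^{(k)}$, and for $\psi$ supported on $\U_k$,
\begin{equation}\label{var}
J(\psi)=2p\eta^{(k)}-Q(\psi-\phi).
\end{equation}

Our lower bounds for $Q$ rest on the following count.

\begin{lemma}\label{count}
If $U\in\U$, $N=N(U)$ and $t=t(U)$, then
\[
\sum_{U\to V}r(U,V)t(V)=N+(N-3)t-pt^2\le\frac{2-p}4N^2 .
\]
\end{lemma}

\begin{proof}
The $t$ stacked children contribute $(1-p)t^2$. Any other active column $i$ gives $t(Ui)=t+1-j(i)$, where $j(i)$ is the number of roof columns adjacent to $i$. Since $\sum_i j(i)=2t$, the total is $(1-p)t^2+(N-t)(t+1)-2t$, which is the stated expression. Now put $u=N/2-t\ge0$. Then
\[
\tfrac{2-p}4N^2-(Nt-pt^2)=u\bigl(N-p(\tfrac N2+t)\bigr)\ge u^2\ge2u-1\ge 2u-t=N-3t. \qedhere
\]
\end{proof}

Given a weight $d:\U\to(0,\infty)$, put
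\[
e(U)=N(U)-d(U)-p\sum_{U\to V}\frac{r(U,V)t(V)}{d(V)} .
\]
We call $d$ \emph{admissible} if $e\ge0$ and $d(01)=d(0\bar1)$. Since $N(V)\ge N(U)$ when $U\to V$, Lemma \ref{count} shows that for a constant $\delta>0$,
\begin{equation}\label{linear}
d=\delta N\quad\Longrightarrow\quad e\ge\Bigl(1-\delta-\frac{p(2-p)}{4\delta}\Bigr)N .
\end{equation}
In particular, $d=(1-p/2)N$ is admissible.

\begin{lemma}\label{hardy}
Let $\R\subset\U$, and let $\mu(V)$ be the number of parents of $V$ outside $\R$, including possibly $o$. For every weight $d$ and every $\psi$ finitely supported in $\R$,
\[
Q(\psi)\ge\sum_{V\in\R}\Bigl(e(V)+\mu(V)\frac{d(V)}{t(V)}\Bigr)\psi(V)^2 .
\]
\end{lemma}

\begin{proof}
For each pair $U\to V$ in $\R$,
\[
2c(U,V)\psi(U)\psi(V)\le\frac{p\,r(U,V)t(V)}{d(V)}\psi(U)^2+\frac{d(V)}{t(V)}\psi(V)^2 .
\]
Sum these inequalities, noting that $V$ has $t(V)-\mu(V)$ parents in $\R$.
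\end{proof}

Taking an admissible weight, and taking $\R$ to be the support of $\psi$, we see that $Q$ is positive definite. Hence \eqref{var} gives the Dirichlet principle
\begin{equation}\label{dirichlet}
2p\eta=\sup\{J(\psi):\psi\text{ finitely supported}\}.
\end{equation}

We also need to know how fast $\phi$ decays. Put $F_2=2p\eta^{(k)}$, and for $j\ge3$ put
\[
F_j=\sum_{U\to V,\ |V|=j}c(U,V)\phi(U)\phi(V).
\]

\begin{lemma}\label{tools}
If $d$ is admissible, then $\eta\le p/d(01)$, and for $j\ge2$,
\[
F_{j+1}\le\gamma_jF_j,\qquad\text{where }\gamma_j=\max_{|U|=j}\frac{N(U)}{d(U)}-1 .
\]
Moreover $\eta\le p/(4-2p)\le\frac12$ for all $p\in[0,1]$.
\end{lemma}

\begin{proof}
Multiplying \eqref{sym} by $\phi$ and summing over $|U|=j$ gives
\[
\sum_{|U|=j}N(U)\phi(U)^2=F_j+F_{j+1}.
\]
It follows that the restriction $\psi$ of $\phi$ to $\R=\{|U|\ge j\}$ has $Q(\psi)=F_j$. When $|V|=j$ we have $\mu(V)=t(V)$, so Lemma \ref{hardy} yields
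\[
F_j\ge\sum_{|U|=j}d(U)\phi(U)^2 .
\]
Together these give $F_j+F_{j+1}\le(1+\gamma_j)F_j$. For $j=2$ the last display reads $2p\eta^{(k)}\ge2d(01)(\eta^{(k)})^2$, so $\eta^{(k)}\le p/d(01)$. The weight $(1-p/2)N$ gives $\eta^{(k)}\le p/(4-2p)$, and this extends to $p=0,1$ by continuity. Now let $k\to\infty$.
\end{proof}

For sharper bounds we give the narrow pyramids their own weights.

\begin{lemma}\label{types}
Let $5\le m\le\infty$. Put $d(U)=d_0$ if $N(U)=4$, $d(U)=d_{t(U)}$ if $N(U)=5$, and $d(U)=d_*(N(U))$ if $N(U)\ge6$, where all these numbers are positive. Suppose that $d_*$ is nondecreasing, that $d_*(6)\ge\max\{d_1,d_2\}$, and that
\begin{align}
d_0+\frac{p(2-p)}{d_0}+\frac p{d_1}+\frac{2p}{d_2}&\le4,\label{t0}\\
d_1+\frac{p(3-p)}{d_1}+\frac{4p}{d_2}&\le5,\label{t1}\\
d_2+\frac p{d_1}+\frac{4p(2-p)}{d_2}&\le5,\label{t2}\\
p\bigl(N+(N-3)t-pt^2\bigr)&\le d_*(N)\bigl(N-d_*(N)\bigr)\label{t3}
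\end{align}
for all integers $N\ge6$ and $1\le t\le N/2$. Then $d$ is admissible.
\end{lemma}

\begin{proof}
If $N=4$, then $U$ has width $2$ and $t=1$. The two occupied columns give children with $N=4$, $t=1$ and total $r$-weight $2-p$. The other two give children with $N=5$, one with $t=1$ and one with $t=2$. So \eqref{t0} says that $e(U)\ge0$.

Let $N=5$. If $t=1$, the roof column and its two neighbors give children with $t=1$ and total $r$-weight $3-p$, and the other two columns give $t=2$. If $t=2$, the roof columns have exactly one common neighbor, which gives a child with $t=1$. The other four columns give $t=2$, with total $r$-weight $4-2p$. A child with $N=6$ has weight at least $\max\{d_1,d_2\}$. So \eqref{t1} and \eqref{t2} suffice.

For $N\ge6$, use \eqref{t3}, Lemma \ref{count} and the monotonicity of $d_*$.
\end{proof}

\section{Varying the Number of Columns}

A pyramid of width less than $m$ can be unrolled from $\Z_m$ onto any longer cycle, or onto $\Z$. The first difference appears at width $m-1$, where the longer cycle has one more active column. We show that this extra way out outweighs everything that happens at larger widths. Subscripts on $Q$ and $J$ indicate the number of columns.

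\begin{proposition}\label{compare}
If $0<p<\frac23$ and $4\le m<m'\le\infty$, then
\[
\eta_m(p)-\eta_{m'}(p)\ge\frac{2-3p}{2-p}\cdot\frac{18\,p^{m-2}}{((m+1)!)^2}>0 .
\]
\end{proposition}

\begin{proof}
Work with $m'$ columns and $k\ge m-1$. Let $\R$ be the set of pyramids in $\U$ of width at least $m$, and let $\partial$ be the set of those of width $m-1$. Write $\phi=\phi_0+\phi_1$, where $\phi_1$ is the restriction of $\phi$ to $\R$.

The pyramids of width at most $m-1$, and the parent relations among them, are the same for $m$ and $m'$ columns. So we may regard $\phi_0$ as a function for $m$ columns. The values of $N$ agree except on $\partial$, where they are $m$ and $m+1$ respectively. Thus
\[
Q_{m'}(\phi)=Q_m(\phi_0)+\sum_{U\in\partial}\phi(U)^2+Q_{m'}(\phi_1)-2\sqrt p\,{\sum}'\phi(U)\phi(V),
\]
where $\sum'$ runs over pairs $U\to V$ with $U\in\partial$ and $V\in\R$. The admissible weight $d=(1-p/2)N$ has $d/t\ge2-p$, so Lemma \ref{hardy} gives
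\[
Q_{m'}(\phi_1)\ge(2-p)\,{\sum}'\phi(V)^2 .
\]
Each $U\in\partial$ has exactly two children in $\R$, and
\[
2\sqrt p\,\phi(U)\phi(V)\le(2-p)\phi(V)^2+\frac p{2-p}\phi(U)^2 .
\]
It follows that
\[
Q_{m'}(\phi)\ge Q_m(\phi_0)+\Bigl(1-\frac{2p}{2-p}\Bigr)\sum_{U\in\partial}\phi(U)^2 .
\]
By \eqref{var} and \eqref{dirichlet},
\[
2p\eta^{(k)}_{m'}=J_{m'}(\phi)\le2p\eta_m-\frac{2-3p}{2-p}\sum_{U\in\partial}\phi(U)^2 .
\]
The staircase $S=01\cdots(m-2)$ belongs to $\partial$ and has $\pi(S)=p^{3-m}$. Removing its pieces in consecutive steps shows that $h_k(S)\ge\prod_{j=2}^{m-1}\frac p{j+2}=6p^{m-2}/(m+1)!$. So $\phi(S)^2\ge36p^{m-1}/((m+1)!)^2$, and we let $k\to\infty$.
\end{proof}

This lower bound has the right order, up to an exponential factor.

\begin{proposition}\label{rate}
There is a constant $C$ such that $\eta_m(\frac12)-\eta_\infty(\frac12)\le C^m/(m!)^2$ for all $m\ge4$.
\end{proposition}

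\begin{proof}
Work with $m$ columns. Taking $\delta=p=\frac12$ in \eqref{linear}, Lemma \ref{hardy} gives $Q(\psi)\ge\frac18\sum N\psi^2$ for all finitely supported $\psi$. Let $\phi_w$ be the restriction of $\phi$ to widths at least $w$. In the $\ell^2$ norm, $\|\phi_2\|^2\le2Q(\phi)\le1$.

For $3\le w\le m-1$, pairing \eqref{sym} with $\phi_w$ gives $Q(\phi_w)=\sqrt p\sum\phi(U)\phi(V)$, summed over $U\to V$ with widths $w-1$ and $w$. Each $U$ and each $V$ occurs in at most two such pairs. By the Cauchy--Schwarz inequality,
\[
\frac w8\|\phi_w\|^2\le Q(\phi_w)\le\sqrt2\,\|\phi_{w-1}\|\,\|\phi_w\| .
\]
So $\|\phi_w\|\le\frac{12}w\|\phi_{w-1}\|$, and therefore $Q(\phi_{m-1})\le C^m/(m!)^2$, uniformly in $k$. The function $\psi=\phi-\phi_{m-1}$ is supported on widths at most $m-2$, where $J_m$ and $J_\infty$ agree. By \eqref{var} and \eqref{dirichlet}, $\eta_\infty\ge J_m(\psi)=\eta_m^{(k)}-Q(\phi_{m-1})$. Let $k\to\infty$.
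\end{proof}

We now evaluate the case $m=4$. The \emph{tower chain} is the continuous time chain on $\{0,1,2,\dots\}$ that jumps from $0$ to $1$ at rate $1$, and from $i\ge1$ up at rate $1-p$ and down at rate $p$. Let $q_p(s)$ be the probability that it is at $0$ at time $s$, when started from $0$.

\begin{lemma}\label{four}
For $p\in[0,1]$, the number $\lambda=2(1-\eta_4(p))$ satisfies
\begin{equation}\label{square}
\lambda\int_0^\infty e^{-\lambda s}q_p(s)^2\,ds=\frac12 .
\end{equation}
\end{lemma}

\begin{proof}
Let each column be chosen at rate $1$. When $m=4$, all columns are active throughout $\U$. So $\eta$ is the probability that the heap process, started from a single piece, ever becomes empty.

Consider a pyramid $01^i\bar1^j$ with $i+j\ge1$. Drops in columns $1$ and $\bar1$ change $i$ and $j$ as independent tower chains. A drop in column $0$ or $2$ adds a piece above all the existing ones. The pieces added from then on evolve as a heap process started from one piece, and as long as any of them are present they block $01^i\bar1^j$. They are all removed with probability $\eta$, and otherwise the chain never reaches $o$. Deleting the excursions that return, we see that $\eta$ is the probability that two independent tower chains, killed at rate $2(1-\eta)=\lambda$, travel from $(1,0)$ to $(0,0)$.

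The killed pair leaves $(0,0)$ at rate $2+\lambda$ and comes back with probability $2\eta/(2+\lambda)$. Started there, it therefore spends expected time $1/(2+\lambda-2\eta)=1/(2\lambda)$ at $(0,0)$. This is \eqref{square}.
\end{proof}

\begin{corollary}\label{agm}
We have $\rho_4=1-\sqrt{2/(1+x)}$, where $\AGM(1,x)=2$.
\end{corollary}

\begin{proof}
For $p=\frac12$ the tower chain is the absolute value of simple random walk on $\Z$, so $q_p(s)=\frac1{2\pi}\int_0^{2\pi}e^{-s(1-\cos\theta)}d\theta$. Using $\cos(u+v)+\cos(u-v)=2\cos u\cos v$, the integral in \eqref{square} equals
\[
\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{du\,dv}{\lambda+2-2\cos u\cos v}
=\frac1{2\pi}\int_0^{2\pi}\frac{du}{\sqrt{(\lambda+2)^2-4\cos^2u}} .
\]
Gauss's formula \cite[Chapter 1]{Borwein} states that $\frac1{2\pi}\int_0^{2\pi}(a^2\sin^2u+b^2\cos^2u)^{-1/2}du=1/\AGM(a,b)$. So the integral is the reciprocal of
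\[
\AGM\bigl(\lambda+2,\sqrt{\lambda(\lambda+4)}\bigr)=\AGM(\lambda,\lambda+4).
\]
Thus $x=1+4/\lambda$ satisfies $\AGM(1,x)=2$. By \eqref{half}, $(1-\rho_4)^2=\lambda/(\lambda+2)=2/(1+x)$.
\end{proof}

Three steps of the AGM iteration show that $3.35278<x<3.35280$, and hence that $0.322153<\rho_4<0.322155$. It remains to locate the other values.

\begin{lemma}\label{numbers}
For $p=\frac12$ we have $\eta_5<0.1462$ and $\eta_\infty>0.1452$.
\end{lemma}

\begin{proof}
In Lemma \ref{types}, take $d_0=3.421$, $d_1=4.22$, $d_2=4.16$ and $d_*(N)=3N/4$. The left sides of \eqref{t0}--\eqref{t2} are below $3.9992$, $4.9970$ and $4.9997$, and \eqref{t3} follows from Lemma \ref{count}. By Lemma \ref{tools}, $\eta_5\le0.5/3.421<0.1462$.

Now let $m=\infty$. The function $h$, with $h(o)=1$, satisfies \eqref{harm} on all of $\U$. In particular $h(V)\ge h(U)/(2N(V))$ when $U\to V$. Inserting this into \eqref{harm} gives
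\[
\Bigl(N-\frac{N-2-t/2}{2N}-\frac1{N+1}\Bigr)h(U)\ge\frac12\sum_{U'\to U}h(U').
\]
For $N=4,5,6$ we have $t\le1,2,2$ respectively, and the bracket is at most $N-\frac{11}{30}$. So for these $N$,
\begin{equation}\label{kappa}
h(U)\ge\kappa_N\sum_{U'\to U}h(U'),\qquad \kappa_4=0.137,\quad\kappa_5=0.107,\quad\kappa_6=0.088 .
\end{equation}
Let $x_1,x_2,x_3,x_4$ be the values of $h$ at $011$, $010$, $012$, $01\bar1$. Up to reflection, the only children of these pyramids with two parents are $011\bar1$, $0102$ and $012\bar1$. Their parents have the values $(x_1,x_4)$, $(x_2,x_3)$ and $(x_3,x_4)$. Applying \eqref{harm} to the four pyramids and \eqref{kappa} to their children,
\begin{align*}
4x_1&\ge\tfrac12\eta+(\tfrac32\kappa_4+\kappa_5)x_1+\kappa_5(x_1+x_4),\\
4x_2&\ge\tfrac12\eta+(\tfrac32\kappa_4+\kappa_5)x_2+\kappa_5(x_2+x_3),\\
5x_3&\ge\tfrac12\eta+(\tfrac32\kappa_5+\kappa_6)x_3+\kappa_5(x_2+x_3)+\kappa_6(x_3+x_4),\\
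5x_4&\ge\eta+\kappa_5x_4+\kappa_5(x_1+x_4)+2\kappa_6(x_3+x_4).
\end{align*}
Dropping the cross terms gives $x_1,x_2\ge0.139\eta$ and $x_4\ge0.216\eta$. Substituting back gives, in turn,
\[
x_3\ge0.117\eta,\qquad x_4\ge0.224\eta,\qquad x_1\ge0.146\eta,\qquad x_2\ge0.143\eta .
\]
Finally, \eqref{harm} at $01$ reads $4\eta=\frac12+\frac12x_1+x_2+x_3+x_4\ge\frac12+0.557\eta$. So $\eta\ge0.5/3.443>0.1452$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The right side of \eqref{half} has a derivative bounded between two positive constants for $0\le\eta\le\frac12$. So Proposition \ref{compare} shows that $\rho_m$ is strictly decreasing, and Corollary \ref{agm} gives the optimal bound. Propositions \ref{compare} and \ref{rate} give $\rho_m-\rho_\infty=m^{-2m}e^{O(m)}$, where $\rho_\infty=\rho_\infty(\frac12)$. The values $\eta=0.1452$ and $\eta=0.1462$ in \eqref{half} give $0.32113\ldots$ and $0.32134\ldots$, so Lemma \ref{numbers} completes the proof.
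\end{proof}

\begin{corollary}\label{free}
For the signed heap on $m$ columns arranged in a line, $\lim_n\E(\#T(W_n))/m$ exists and tends to $\rho_\infty$ as $m\to\infty$.
\end{corollary}

\begin{proof}
Let $m\ge2$, and let $\wp_i$ be the probability that the pyramid chain based in column $i$ dies. On a line, and on $\Z$, we have $t\le\lceil N/2\rceil\le2N/3$. So each step removes a piece with probability at most $\frac13$, and a pyramid with $k$ pieces dies with probability at most $2^{-k}$. In particular $\wp_i\le\frac12$. The renewal argument in Proposition \ref{reduce} shows that column $i$ has a roof piece with limiting probability $2\wp_i/(1+\wp_i)$.

If $i$ is at distance at least $k$ from both ends, its chain agrees with the chain on $\Z$ until it has $k$ pieces. So $\wp_i$ is within $2^{-k}$ of the value for $\Z$. Now average over $i$.
\end{proof}

\section{Varying the Annihilation Probability}

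Raising $p$ increases $\eta$, and by \eqref{key} we must show that it does not do so too quickly. For $m\ge5$ we bound the derivative of $\eta^{(k)}$ by the sum of the $F_j$, which Lemma \ref{tools} controls. The case $m=4$ is treated separately, using \eqref{square}. Put
\[
d_0=d_0(p)=4-\tfrac32p+\tfrac14p^2 .
\]

\begin{lemma}\label{decay}
If $m\ge5$ and $0<p<1$, then
\[
\eta\le\frac p{d_0}\qquad\text{and}\qquad\sum_{j\ge3}F_j\le2.18\,\frac{4-d_0}{d_0}\,F_2 .
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{types} with this $d_0$ and with
\[
d_1=3.26,\qquad d_2=3.57,\qquad d_*(6)=4,\qquad d_*(N)=\tfrac12\bigl(N+\sqrt{2N-9}\bigr)\quad(N\ge7).
\]
The left sides of \eqref{t1} and \eqref{t2} increase with $p$, and at $p=1$ they are below $4.994$ and $4.998$. Since $d_0\ge\frac{15}4-p$,
\[
\frac{2-p}{d_0}\le\frac{2-p}{15/4-p}\le\frac4{11}+\frac{1-p}4 .
\]
Together with $1/d_1+2/d_2<0.87$ and $(4-d_0)/p=\frac54+\frac{1-p}4$, this gives \eqref{t0}. For $N=6$, the left side of \eqref{t3} is $9p-p^2$, $12p-4p^2$ or $15p-9p^2$, each of which is at most $8$. For $N\ge7$, it is a quadratic in $pt$ bounded by $N+(N-3)^2/4=d_*(N)(N-d_*(N))$. So $d$ is admissible, and $\eta\le p/d_0$.

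We claim that $\gamma_j\le(j+43)/(j+83)$ for $j\ge3$. For $N=4,5,6$, the quantity $N/d-1$ is at most $\frac5{11}$, $\frac{87}{163}$, $\frac12$, all of which are below $\frac{46}{86}$. For $N\ge7$ we have
\[
\frac{N}{d_*(N)}-1=\frac{N-\sqrt{2N-9}}{N+\sqrt{2N-9}}\le\frac{N+41}{N+81}.
\]
Indeed, this inequality is equivalent to $(2N-9)(N+61)^2\ge400N^2$, that is, to
\[
2N^3-165N^2+6344N-33489\ge0 ,
\]
and this cubic is increasing and equals $3520$ at $N=7$. Since $N(U)\le|U|+2$, the claim follows.

By Lemma \ref{tools}, $39F_j\le(j+82)F_j-(j+83)F_{j+1}$ for $j\ge3$. Summing gives $\sum_{j\ge3}F_j\le\frac{85}{39}F_3\le2.18F_3$. Finally, $F_3\le\gamma_2F_2$ with $\gamma_2=(4-d_0)/d_0$.
\end{proof}

\begin{lemma}\label{deriv}
If $m\ge5$ and $0\le p_1<p_2\le1$, then
\[
\eta_m(p_2)-\eta_m(p_1)\le\int_{p_1}^{p_2}\frac{5.225}{d_0(p)^2}\,dp .
\]
\end{lemma}

\begin{proof}
Fix $k\ge3$ and $0<p<1$, and write $y=\eta^{(k)}$. By \eqref{sym}, $2y=p\langle\mathbf 1,L^{-1}\mathbf 1\rangle$. Differentiating in $p$ gives $2y'=2y/p-\langle\phi,L'\phi\rangle/p$. The diagonal of $L$ is constant. The logarithmic derivative of $c(U,V)$ is $\frac1{2p}-\frac1{2(1-p)}$ if the new piece is stacked, and $\frac1{2p}$ otherwise. Hence
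\[
y'=\frac yp+\frac1{2p^2}\sum_{j\ge3}F_j-\frac1{2p(1-p)}\sum_{U\to V\text{ stacked}}c(U,V)\phi(U)\phi(V).
\]
In the last sum we keep only $01\to011$ and its reflection. Each contributes $(1-p)y\,h_k(011)$, and $h_k(011)\ge py/4$. By Lemma \ref{decay},
\[
y'\le\frac yp\Bigl(1+2.18\,\frac{4-d_0}{d_0}\Bigr)-\frac{y^2}4 .
\]
The right side is increasing in $y\in[0,1]$, and $y\le p/d_0$. Therefore
\[
y'\le\frac{4+1.18(4-d_0)-p^2/4}{d_0^2}=\frac{4+1.77p-0.545p^2}{d_0^2}\le\frac{5.225}{d_0^2}.
\]
Integrate, and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono} for $m\ge5$]
Let $0\le p_1<p_2\le1$ and $D=1/\rho_m(p_1)$. For every $p\in[0,1]$ we have $p/4\le\eta\le p/d_0\le p/(3-p)$, where the endpoints follow from the continuity of $\eta^{(k)}$. Since
\[
\Lambda(p,3)=2-\frac{2p}{3-p}\qquad\text{and}\qquad\Lambda(p,\tfrac72)\ge\frac52-p\ge2-\frac p2,
\]
equation \eqref{key} shows that $3\le D\le\frac72$. We claim that for such $D$ and all $p\in[0,1]$,
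\begin{equation}\label{margin}
-\frac{\partial\Lambda}{\partial p}(p,D)=\frac{D(D-1)}{(D-p)^2}>\frac{10.45}{d_0(p)^2}.
\end{equation}
The derivative of the middle expression in $D$ has the sign of $p+(1-2p)D$, which cannot change from negative to positive as $D$ grows. So it is enough to check $D=3$ and $D=\frac72$.

For $D=3$, we have $d_0=\frac14((3-p)^2+7)\ge\frac{\sqrt7}2(3-p)$, and so $6/(3-p)^2\ge10.5/d_0^2$. For $D=\frac72$, the quadratic
\[
d_0-1.095(\tfrac72-p)=0.25p^2-0.405p+0.1675
\]
has negative discriminant, and so $8.75/(\frac72-p)^2\ge10.49/d_0^2$. This proves \eqref{margin}.

By \eqref{key}, Lemma \ref{deriv} and \eqref{margin},
\[
\Lambda\bigl(p_2,1/\rho_m(p_2)\bigr)=\Lambda(p_1,D)-2\bigl(\eta_m(p_2)-\eta_m(p_1)\bigr)>\Lambda(p_2,D).
\]
Hence $1/\rho_m(p_2)>D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono} for $m=4$]
We first compute the Laplace transform of $q_p$. Let $\lambda=\Lambda(p,D)$ for any $D>\max\{1,2p\}$. A tower chain killed at rate $\lambda$ travels from $1$ to $0$ with probability $\xi$, the unique root in $[0,1)$ of $(1+\lambda)\xi=p+(1-p)\xi^2$. This root is $\xi=p/(D-p)$, and $\lambda=(1-\xi)(D-1)$. Thus
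\begin{equation}\label{laplace}
\lambda\int_0^\infty e^{-\lambda s}q_p(s)\,ds=\frac\lambda{\lambda+1-\xi}=1-\frac1D .
\end{equation}
Also, $q_p(s)$ is a mixture of exponentials $e^{-bs}$ with $b\ge0$, not concentrated at $b=0$. For $p>0$ this follows from reversibility and the spectral theorem, and $q_0(s)=e^{-s}$. In particular $q_p$ is strictly decreasing, so the left side of \eqref{square} is increasing in $\lambda$.

Let $0\le p_1<p_2\le1$ and $D=1/\rho_4(p_1)$. Comparing \eqref{square} with \eqref{laplace} shows that $1-1/D>\frac12$, so $D>2$. For $i=1,2$ put
\[
\lambda_i=\Lambda(p_i,D),\qquad f_i(u)=q_{p_i}(u/\lambda_i).
\]
For $b\ge0$, define $D_i\ge D$ by $\Lambda(p_i,D_i)=(1+b)\lambda_i$. By \eqref{laplace},
\[
(1+b)\int_0^\infty e^{-(1+b)u}\bigl(f_1(u)-f_2(u)\bigr)\,du=\frac1{D_2}-\frac1{D_1}.
\]
This vanishes for $b=0$, and we claim that it is positive for $b>0$. The derivative
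\[
\frac{\partial}{\partial p}\log\Lambda(p,z)=-\frac1{(1-p/z)(z-2p)}
\]
is strictly increasing in $z>2$. Hence so is $\Lambda(p_2,z)/\Lambda(p_1,z)$. For $b>0$ we have $D_1>D$, so $\Lambda(p_2,D_1)>(1+b)\lambda_2$. This means that $D_2<D_1$, as claimed.

Since $f_1+f_2$ is a positive mixture of the functions $e^{-bu}$, not concentrated at $b=0$, we conclude that
\[
\int_0^\infty e^{-u}(f_1+f_2)(f_1-f_2)\,du>0 .
\]
By \eqref{key} and Lemma \ref{four}, $\int_0^\infty e^{-u}f_1^2\,du=\frac12$. So the left side of \eqref{square} is less than $\frac12$ at $p=p_2$, $\lambda=\lambda_2$. By Lemma \ref{four} again, $2(1-\eta_4(p_2))>\lambda_2=\Lambda(p_2,D)$, and \eqref{key} gives $1/\rho_4(p_2)>D$.
\end{proof}

\section{Concluding Remarks and Further Problems}

\begin{itemize}
\item[1.] We have no closed form for $\rho_m$ when $5\le m\le\infty$. These numbers can, however, be computed to any accuracy from the finite linear systems \eqref{harm}. For $p=\frac12$, the weight $d=3N/4$ in Lemma \ref{tools} gives $F_{j+1}\le F_j/3$. Applying \eqref{var} at a large level to the restriction of $\phi$ to $\U_k$ then yields $0\le\eta-\eta^{(k)}\le3^{1-k}\eta$, uniformly in $m$.

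\item[2.] Proposition \ref{compare} shows that $\rho_m(p)$ is strictly decreasing in $m$ for every $0<p<\frac23$. We expect the same for $\frac23\le p\le1$, but have not proved it.
\end{itemize}

\end{document}
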